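\documentclass[prd,amsmath,amssymb,twocolumn]{revtex4}

\def\be{\begin{equation}}
\def\fe{\end{equation}}
\def\tr{{\rm tr}\,}

\begin{document}

\title{\bf Rigidity and stability of cold dark solids with odd junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A frozen lattice of domain walls has $w=-2/3$, and needs a rigidity to density
ratio $\mu/\rho>1/6$ for longitudinal waves to propagate. Isotropic lattices
with even junctions are known to have $\mu/\rho=4/15$, while those with the
generic Y-form junctions have been expected to be unstable. We show that the
outcome depends on the wall tensions. If these are the distances between
points of a Euclidean space, as equal tensions are, then every periodic Y-type
lattice is either exponentially unstable or marginal. For other tensions the
expectation can fail. We construct a Y-type lattice of cubic symmetry in which
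every linear mode, other than a rigid translation, has positive squared
frequency. Its two shear moduli are evaluated to first order in the departure
from Euclidean tensions, and both exceed $\rho/6$.
\end{abstract}

\maketitle

\section{Introduction}

Bucher and Spergel~\cite{BS98} proposed that the dark energy might be a solid
made of frozen topological defects. Static domain walls with isotropic stress
have pressure $P=-2\rho/3$ and bulk modulus $\beta=-2\rho/9$. In an isotropic
solid with rigidity $\mu$, the longitudinal sound speed is then given by
\be c_\Vert^2=\frac{\beta+4\mu/3}{\rho+P}
=4\left(\frac{\mu}{\rho}-\frac16\right). \label{speed}\fe
Battye, Carter, Chachoua and Moss~\cite{BCCM} obtained $\mu/\rho=4/15$ for
lattices of even type, in which flat sheets pass straight through one another.
Their method does not cover odd junctions, which they expected to be typically
too unstable to be useful. This is a serious restriction, since the generic
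junction is a Y joining three walls.

Later work supported that expectation. Battye, Chachoua and Moss~\cite{BCM}
included non-affine relaxation for several particular lattices. They found
that the hexagonal lattice is marginal, that truncated octahedra are unstable,
and that cubes and rhombic dodecahedra have zero modes in certain directions.
Model building then concentrated on preventing X junctions from splitting into
pairs of Y junctions~\cite{Carter,BPM}. In geometry, Wang~\cite{Wang} proved
flatness theorems for stable minimal surfaces with such junctions, under a
hypothesis of quadratic area growth that excludes space filling lattices. We
know of no earlier example of a Y-type lattice, in three dimensions, that has
neither growing nor non-propagating modes.

Here we treat the odd case for walls of arbitrary shape and perturbations of
arbitrary wavelength. We call a lattice {\it strictly stable} if rigid
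translations are its only zero modes and, for some $c>0$, all its modes obey
\be \omega^2\geq c\,|k|^2 , \label{strict}\fe
where $k$ is the Bloch vector in the first Brillouin zone. This asks for more
than positive sound speeds, since it also excludes instabilities within a
cell. Even the lattices of ref.~\cite{BCCM} do not satisfy it, because each of
their sheets can slide at no cost.

We first prove that a large class of tensions admits no strictly stable Y-type
lattice. Our main result is that strictly stable Y-type lattices nevertheless
exist. As in ref.~\cite{BCCM}, the walls are thin Dirac membranes in flat
space, the junctions carry no energy of their own, and we do not ask how the
lattice was formed.

\section{Distinction between ``Euclidean'' and ``non-Euclidean'' tensions}

Label the domains by $a,b,\dots$, and let the wall $ab$ have tension $T_{ab}$
and unit normal $n_{ab}$ pointing from $a$ to $b$. The static energy $E$ is the
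sum of tension times area. There are no volume constraints.

By a {\it Y-type lattice} we mean a triply periodic equilibrium in which three
walls meet along every junction, at angles less than $\pi$. Junctions may end
only at generic vertices, where four non-coplanar junctions and six walls
meet. At a distance $r$ from a vertex we allow curvatures of order
$r^{\alpha-1}$, with $\alpha>0$. In equilibrium each wall has zero mean
curvature, and at each junction
\be \sum T\nu=0 , \label{balance}\fe
where $\nu$ is the outward unit conormal of a wall. Equivalently,
$T_{ab}n_{ab}+T_{bc}n_{bc}+T_{ca}n_{ca}=0$.

We call the tensions {\it Euclidean} if the domains can be assigned points
$q_a$ of a Euclidean space of any dimension, periodically on some supercell,
in such a way that
\be T_{ab}=|q_b-q_a| \label{euclid}\fe
for every wall. For a periodic arrangement of $N$ vacua it is enough to find
one point for each vacuum. By Schoenberg's criterion~\cite{Sch}, this can be
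done if and only if
\be \sum_{a,b}T_{ab}^2\,x_ax_b\leq0\quad\hbox{whenever}\quad\sum_a x_a=0 .
\label{schoen}\fe

Many simple models are Euclidean. Equal tensions correspond to a regular
simplex. Walls saturating a Bogomolny bound~\cite{GT} have $q_a$ proportional
to the complex superpotential. With three vacua and a junction, or four vacua
and a vertex, force balance itself supplies the required triangle or
tetrahedron (for the latter see also ref.~\cite{HBRK}). Finally, any $N$ vacua
are Euclidean if
\be T_{\max}^2/T_{\min}^2\leq N/(N-2) . \label{ratio}\fe
Indeed, if the $T_{ab}^2$ with $a\ne b$ lie between $m-d$ and $m+d$, the first
sum in (\ref{schoen}) is at most $[(N-1)d-m]\sum x_a^2$.

\section{Local stability condition}

A displacement $Y$ acts through its normal components
$u_{ab}=n_{ab}\cdot Y$. Three such components come from a common displacement
of a junction exactly when
\be T_{ab}u_{ab}+T_{bc}u_{bc}+T_{ca}u_{ca}=0 , \label{adm}\fe
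and we call $u$ {\it admissible} if this holds on all junctions. The quadratic
part of the Dirac Lagrangian is $\frac12\|\dot u\|^2-\frac12Q(u)$, where
$\|u\|^2=\sum T\!\int|u|^2$ and $Q$ is the second variation of $E$. The lowest
$\omega^2$ is therefore the infimum of $Q(u)/\|u\|^2$.

The formula for $Q$ is known~\cite{Wang}, but its derivation is short. Let $K$
be the extrinsic curvature of a wall, and let $\tau$ and $\kappa$ be the unit
tangent and curvature vector of a junction. Take $Y$ orthogonal to $\tau$ and
vanishing near the vertices. Varying the equilibrium conditions gives
$$ Q=\sum T\left[-\int u\,(\Delta u+|K|^2u)+\oint Y\cdot\delta\nu\right].$$
Since $K_{\nu\nu}=-K_{\tau\tau}=-\kappa\cdot n$, we have
$$ Y\cdot\delta\nu=u\,\partial_\nu u-u\,(Y\cdot\nu)(\kappa\cdot n) .$$
The quantity $(Y\cdot\nu)(\kappa\cdot n)-u\,\kappa\cdot\nu
=(Y\times\kappa)\cdot(\nu\times n)$ is the same on the three walls. When
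multiplied by $Tu$ it sums to zero by (\ref{adm}), so that
\be Q=\sum T\left[\int\left(|\nabla u|^2-|K|^2|u|^2\right)
-\oint\kappa\cdot\nu\,|u|^2\right]. \label{Q}\fe
This form is continuous in the norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$.
Functions vanishing near the vertices are dense in that norm, as a logarithmic
cutoff shows, so (\ref{Q}) holds for all admissible $u$ of finite energy.

Suppose the tensions are Euclidean, and consider the unit vector
$(q_b-q_a)/T_{ab}$. Each of its Cartesian components is an admissible function
$u^{(m)}$, constant on every wall. We sum over these components, a device used
for bubble clusters by Milman and Neeman~\cite{MN}, and in a related form in
ref.~\cite{Wang}. The junction terms cancel by (\ref{balance}), leaving
$$ \sum_m Q(u^{(m)})=-\sum T\!\int|K|^2 ,\qquad \sum_m\|u^{(m)}\|^2=E .$$
Hence there is a mode with
\be \omega^2\leq-\langle|K|^2\rangle , \label{growth}\fe
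the average being weighted by energy.

For equal tensions the walls have exterior angle $\theta=\arccos\frac13$ at
every corner, and the bound can be evaluated by Kusner's argument~\cite{Kus}.
The Gauss curvature is $-|K|^2/2$, and the geodesic curvatures cancel in threes.
The Gauss--Bonnet theorem therefore gives
\be \langle|K|^2\rangle=2(\bar m\,\theta-2\pi\bar\chi)/\bar{\cal A} ,
\label{GB}\fe
where $\bar m$, $\bar\chi$ and $\bar{\cal A}$ are the mean number of corners,
Euler characteristic and area of a wall. As $\theta/\pi$ is irrational, this
cannot vanish if there are any vertices.

It remains to consider lattices whose walls are all flat, for which we allow
arbitrary tensions. Force balance lets us assign vectors $p_a$ to the domains
so that
\be p_b-p_a=T_{ab}\,n_{ab} . \label{dual}\fe
This is the familiar reciprocal figure~\cite{Aur,LM}. Viewed as a piecewise
constant function of position, $p$ has a mean gradient $S$ equal to the sum of
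$T\,n\otimes n$ times area per unit volume. Thus $p$ changes by $S\ell$ over a
period $\ell$, the density is $\rho=\tr S$, and the pressure tensor is
$S-\rho\,1$.

Now $Q=\|\nabla u\|^2\geq0$, and its zero modes are exactly
\be u_{ab}=(\phi_b-\phi_a)/T_{ab} , \label{zero}\fe
with arbitrary numbers $\phi_a$. These parallel displacements preserve
equilibrium even at small finite amplitude. (Their planar analogues are the
hexagon mode of ref.~\cite{BCM} and the isogonal modes of ref.~\cite{Noll}.)
The choice $\phi_a=\exp(ik\cdot p_a)$ gives a zero mode with Bloch vector $Sk$,
so (\ref{strict}) fails.

If the stress is isotropic, choose units in which $S=1$ and $\rho=3$. For a
small symmetric matrix $e$, the choice $\phi_a=\frac12p_a\cdot e\,p_a$ gives an
equilibrium with periods $(1+e)\ell$ and the same $p_a$. Its density is
$\tr(1+e)^{-1}$. If volume is conserved, then $\tr e=\frac12e_{ij}e_{ij}$ to
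second order, and
\be \Delta\rho=\tfrac12\,e_{ij}e_{ij} ,\qquad \mu=\rho/6 . \label{flat}\fe
As a check, forcing isotropically distributed walls to move affinely, with
$u=n\cdot e\,x$, would add $\frac12Q=\rho\,e_{ij}e_{ij}/10$ per unit volume.
This recovers $\frac16+\frac1{10}=\frac4{15}$.

We have thus proved the following theorem. {\it A Y-type lattice with Euclidean
tensions is exponentially unstable unless all its walls are flat. A flat Y-type
lattice is never strictly stable, and has $\mu=\rho/6$ for every shear if its
stress is isotropic.}

\section{A lattice with non-Euclidean tensions}

Strict stability requires both curved walls and non-Euclidean tensions. We
shall start from a flat lattice and raise the tension of its triangular walls.
Under the displacements (\ref{zero}) a triangle stays similar to itself, so its
area is the square of a linear function of $\phi$. With enough triangles, every
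zero mode will acquire positive energy. The triangles must also be unable to
shrink all together, since otherwise they would simply collapse. The mechanism
is akin to the stabilisation of a framework by a positive semidefinite
stress~\cite{Con}.

Take the four vectors
\begin{align*} s_1&=(1,1,1), & s_2&=(1,-1,-1),\\
s_3&=(-1,1,-1), & s_4&=(-1,-1,1), \end{align*}
and let $i,j,k,l$ denote any ordering of $1,2,3,4$. The 15 sites
\be A=0,\ \ B_i=s_i,\ \ C_i=-2s_i,\ \ C_{ij}=2(s_i+s_j) \label{sites}\fe
carry a {\it cluster} of 30 tetrahedra:
$$\begin{array}{lcc}
\hbox{type}&\hbox{number}&\hbox{volume}\\ \hline
A\,B_iB_jC_k&12&4/3\\
B_iB_jC_kC_l&6&8/3\\
B_iC_kC_lC_{ij}&12&8/3
\end{array}$$
Its total volume is 64. Repeat this cluster, and its image under inversion
through $B_1$, on the face centred cubic lattice generated by $(0,4,4)$,
$(4,0,4)$ and $(4,4,0)$. Inversions through the other $B_i$ differ from the
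first by lattice translations, so the pattern has the cubic symmetry of
diamond. A primitive cell has volume 128 and contains two $A$, four $B$ and two
$C$ sites.

Each triangular face belongs to two tetrahedra. The bend across it of a
piecewise linear function $h$ is measured by the combination of the five
values of $h$ that vanishes on affine functions. There are four kinds:
\begin{align}
\lambda_1&=2[h(B_i)+h(B_j)+h(B_l)]-5h(A)-h(C_k),\nonumber\\
\lambda_2&=2h(A)+h(C_k)+h(C_l)-2[h(B_i)+h(B_j)],\nonumber\\
\lambda_3&=2[h(B_i)+h(B_j)+h(C_{ij})]\nonumber\\
&\qquad-3[h(C_k)+h(C_l)],\nonumber\\
\lambda_4&=h(C_l)+h(C_{il})-2h(B_i). \label{lambda}
\end{align}
Here $\lambda_1$ belongs to the faces $AB_iC_k$, $\lambda_2$ to $AB_iB_j$ and
$B_iB_jC_k$, and $\lambda_3$ to $B_iC_kC_l$ and $C_kC_lC_{ij}$. These are all
the interior faces of a cluster. The remaining faces $B_iC_kC_{ij}$ have bend
$\lambda_4$, and are shared with the cluster obtained by inversion through
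$B_i$.

In each case the two apexes enter (\ref{lambda}) with positive coefficients, so
they lie on opposite sides of the face. The tetrahedra therefore cover space
with constant multiplicity. This multiplicity is one, because $2\times64=128$,
and so they form a triangulation.

Take its sites as the vectors $p_a$. If all the bends are positive, $h$ is
convex, and the domains
\be D_a=\{x:\ p_a\cdot x-h_a\geq p_b\cdot x-h_b\ \hbox{for all }b\}
\label{power}\fe
form the dual power diagram~\cite{Aur}. It has a wall for each edge of the
triangulation, a Y junction for each face, and a generic vertex for each
tetrahedron. By (\ref{dual}) it is in equilibrium with tensions $|p_b-p_a|$.
Replacing $h$ by $h+\phi$ produces the displacement (\ref{zero}).

The edges $AC_k$, $B_iB_j$ and $C_kC_l$ each lie in just three tetrahedra, so
their walls are triangles. We multiply these three tensions by $1+\delta$. The
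six kinds of wall then have the tensions
\be\begin{array}{ll}
AB_i:\ \sqrt3 , & AC_k:\ (1+\delta)\sqrt{12} ,\\[2pt]
BC:\ \sqrt{11} , & B_iB_j:\ (1+\delta)\sqrt8 ,\\[2pt]
C_kC_{ij}:\ \sqrt{12} ,\quad & C_kC_l:\ (1+\delta)\sqrt{32} .
\end{array}\label{tensions}\fe
Thirteen vacua suffice to make the tension a function of the pair of adjacent
vacua. Use one for the $A$ sites, four for the translation classes of $B$
sites, and eight for the classes of $C$ sites modulo $8\mathbb Z^3$.

For $\delta>0$ the criterion (\ref{schoen}) is violated. To see this, take the
$x_a$ to be the coefficients of $\lambda_1$. The sum vanishes at $\delta=0$,
and every raised tension joins sites whose coefficients have the same sign.

Write the energy as $E_0+\delta\,W$, where $W$ is the original energy of the
triangular walls. To find $W$ for a flat lattice, consider a triangular wall
$ab$ with neighbouring domains $m=1,2,3$. Within its plane, the wall is the
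region where the three quantities
$$\sigma_m=(h_m-p_m\cdot x)-(h_a-p_a\cdot x)$$
are non-negative. They obey $\sum c_m\sigma_m=\lambda$, where $c_m$ are the
positive coefficients in (\ref{lambda}). In the coordinates $\sigma_1,\sigma_2$
the area is $\lambda^2/(2c_1c_2)$. The Jacobian of these coordinates is $6V/T$,
where $V$ is the volume of the tetrahedron $ab12$. The energy of the wall is
thus $T^2\lambda^2/(12c_1c_2V)$, and each cluster contributes
\be W_{\rm cl}(h)=\frac3{16}\sum\lambda_1^2+\frac14\sum\lambda_2^2
+\frac14\sum\lambda_3^2 , \label{W}\fe
the sums having 4, 6 and 6 terms.

The essential property of (\ref{W}) is that {\it it vanishes on every cluster
only if its argument is an affine function.} Indeed, its vanishing removes all
interior bends, so the function is affine on each cluster. Adjacent clusters
share the seven sites $B_i$, $C_j$, $C_{ij}$ (with $i$ fixed and $j\neq i$).
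These are not coplanar, so the affine functions all agree.

We next locate the minimum of $W$. Put $h=\frac12|p|^2+y$, where $y$ takes the
values $y_A$, $0$ and $y_C$ on the three kinds of site. Then
\begin{align*}
\lambda_1&=3-5y_A-y_C , &\lambda_2&=6+2y_A+2y_C ,\\
\lambda_3&=-14-4y_C , &\lambda_4&=4-\lambda_3/2 .
\end{align*}
The first three are subject to the single constraint
\be 2\lambda_1+5\lambda_2+2\lambda_3=8 , \fe
which prevents the triangles from shrinking together. The minimum of
$W_{\rm cl}=\frac34\lambda_1^2+\frac32\lambda_2^2+\frac32\lambda_3^2$ is at the
function $h^*$ for which
\be (\lambda_1,\lambda_2,\lambda_3,\lambda_4)=\frac{(32,40,16,140)}{37} ,
\quad W_{\rm cl}=\frac{96}{37} . \label{min}\fe
All four bends are positive, so $h^*$ does define a Y-type lattice. By
symmetry it is stationary under every periodic change of $h$. By the property
just proved, it is a non-degenerate minimum, apart from the irrelevant addition
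of a constant.

For $\delta\ne0$ the walls must bend. The Appendix proves that there is an
exact equilibrium $X_\delta$ with the tensions (\ref{tensions}) and the same
symmetry, which depends smoothly on $\delta$ and reduces to the flat lattice
$h^*$ at $\delta=0$. Cubic symmetry makes its stress isotropic, so $w=-2/3$
exactly.

\section{Stability at all wavelengths}

Identify admissible functions on $X_\delta$ with those on the flat lattice by
holding $Tu$ fixed. The second variation is then a smooth family of bounded
forms, $Q_0+\delta\,Q_1+O(\delta^2)$.

We first compute $Q_1$ on a zero mode (\ref{zero}) that is periodic on some
supercell. Let $Y_\phi$ be a displacement, linear in $\phi$, that carries the
flat lattice $h^*$ to the flat lattice $h^*+\phi$. All these lattices are
stationary points of $E_0$, with the same value of $E_0$. Consequently
$$ E(X_\delta+Y_\phi)=E_0+\delta\,W(h^*+\phi)+O(\delta^2) ,$$
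with a remainder that is smooth in $\phi$. The normal component of $Y_\phi$ on
$X_\delta$ differs from (\ref{zero}) by $O(\delta)$. This affects $Q$ only at
order $\delta^2$, because (\ref{zero}) is a null vector of $Q_0$.
Differentiating twice in $\phi$ therefore gives
\be Q_1=2W(\phi) . \label{Q1}\fe
For complex $\phi$ the squares in (\ref{W}) become squared moduli.

We must still show that one value of $\delta$ works for all $k$, although the
energy of a long wave tends to zero with $k$. Write a Bloch wave with $k\neq0$
as
\be u=e^{ik\cdot x}f ,\qquad f=\frac{n\cdot v}{|k|}+\psi , \label{bloch}\fe
where $v$ is a constant vector and $\psi$ is periodic, admissible, and
restricted to a fixed complement of the translations. Since translations are
exact null vectors of $Q$, the second variation per cell is
\be Q(u)=Q(\psi)+\sum T\!\int\!\left[\,|k_{\rm t}|^2|f|^2
+2k\cdot{\rm Im}(\bar f\,\nabla f)\right], \label{Qk}\fe
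where $k_{\rm t}$ is the part of $k$ tangent to the wall.

The only term that could diverge as $k\to0$ contains
$\sum T\!\int n_i\nabla_m n_j$. This tensor of odd rank vanishes by inversion
symmetry. Thus (\ref{Qk}) is a polynomial in $|k|$ and $\hat k=k/|k|$, whose
coefficients are forms bounded in the norm
$$ {\cal N}^2=|v|^2+\|\psi\|^2+\|\nabla\psi\|^2 $$
and smooth in $\delta$. It extends continuously to the compact set ${\cal B}$
obtained from the closed Brillouin zone by replacing the origin with the sphere
of directions $\hat k$. On that sphere the wave, less the translation
$n\cdot v/|k|$, becomes
\be u=i(\hat k\cdot x)(n\cdot v)+\psi . \label{limit}\fe

At $\delta=0$ the form equals $\|\nabla u\|^2$ throughout ${\cal B}$. It
differs from ${\cal N}^2$ by a compact form, so zero is an isolated eigenvalue.
We claim that the kernel always has dimension eight.

For $k\neq0$, the kernel consists of the modes (\ref{zero}) with $\phi$ a Bloch
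function on the eight sites of a cell. For $|k|=0$, (\ref{limit}) requires
$$\phi(p+\ell)-\phi(p)=i(\hat k\cdot\ell)(v\cdot p)+{\rm const}$$
for each period $\ell$. Since translations commute, $v$ must be parallel to
$\hat k$. Then $\phi$ is $\frac i2(\hat k\cdot p)(v\cdot p)$ plus a linear and
a periodic function. The restriction on $\psi$ fixes the linear part, and a
constant has no effect. This leaves $1+7=8$ parameters, as claimed.

It follows that the kernel varies continuously over ${\cal B}$, and that
$Q_0\geq c_1{\cal N}^2$ on its orthogonal complement, with $c_1>0$ independent
of $k$. On the kernel, (\ref{Q1}) holds for rational $k$. It extends to all of
${\cal B}$ by continuity, since each bend depends on only finitely many
$u_{ab}$ and is unaffected by translations.

If $W(\phi)=0$, then $\phi$ is affine and $u$ is a translation. For either
(\ref{bloch}) or (\ref{limit}), this forces $v=0$ and $\psi=0$. By compactness,
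$Q_1\geq c_2{\cal N}^2$ on the kernel, with $c_2>0$ independent of $k$.

Let ${\cal N}_0$ and ${\cal N}_\perp$ be the norms of the components in the
kernel and orthogonal to it. For small positive $\delta$ we now have
\begin{align*}
Q&\geq c_1{\cal N}_\perp^2+\delta\left(c_2{\cal N}_0^2
-C{\cal N}{\cal N}_\perp\right)-C\delta^2{\cal N}^2\\
&\geq\tfrac12c_2\,\delta\,{\cal N}^2 ,
\end{align*}
where $C$ is also independent of $k$. Since
$|k|\,\|u\|=\|\,n\cdot v+|k|\psi\,\|$ is bounded by a multiple of ${\cal N}$,
there is a constant $c_3>0$ such that
\be \omega^2\geq c_3\,\delta\,|k|^2 . \label{main}\fe
Setting $v=0$ and $|k|=0$ shows that the periodic modes other than translations
also have $\omega^2>0$. This proves the main theorem: {\it for all sufficiently
small $\delta>0$, the tensions (\ref{tensions}) support a strictly stable
Y-type lattice with cubic symmetry and $w=-2/3$.}

No exact relation among the tensions is needed. At fixed $\delta$, both the
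existence proof and the lower bound for $Q/{\cal N}^2$ survive sufficiently
small independent changes of all six.

\section{Evaluation of rigidity}

A cubic solid has two shear moduli. In the convention of ref.~\cite{BCM}, they
are defined for a volume conserving symmetric strain $e$ by
\be \Delta\rho=\mu_{\rm L}\sum_i e_{ii}^2+\mu_{\rm T}\sum_{i\ne j}e_{ij}^2 ,\fe
and the critical value of each is $\rho/6$. The Appendix shows that the fully
relaxed density is
\be \rho(e)=\tr(1+e)^{-1}+\frac{\delta}{64}\min W_{\rm cl}(h)+O(\delta^2) .
\label{relaxed}\fe
Here $h$ ranges over $\frac12p\cdot(1+e)p$ plus periodic functions that respect
the inversions. The minimum is a quadratic form in the matrix $1+e$. By cubic
symmetry it splits into three parts, which can be found separately.

The trace part is $\frac{96}{37}(1+\frac13\tr e)^2$, by (\ref{min}).

For the diagonal trace free part, no periodic function has the right symmetry
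to couple to the strain, so we take $h=\frac12p\cdot e\,p$. This vanishes at
$A$, $B_i$ and $C_i$, and equals $8e_{mm}$ at the two sites $C_{ij}$ on the
$m$th axis. Thus $\lambda_1=\lambda_2=0$ and $\lambda_3=16e_{mm}$, giving
\be W_{\rm cl}=128\sum_m e_{mm}^2 . \fe

For the off-diagonal part, put $z_i=\frac12s_i\cdot e\,s_i$. These numbers obey
$\sum z_i=0$ and
$$ \sum z_i^2=2\sum_{m\ne n}e_{mn}^2 ,\qquad
\sum_{i<j}(z_i+z_j)^2=2\sum z_i^2 .$$
Symmetry allows only the $B$ sites to relax. We therefore have
$h(A)=h(C_{ij})=0$, $h(C_i)=4z_i$ and $h(B_i)=\xi z_i$, with $\xi$ free. The
bends are
\begin{align*}
\lambda_1&=-(2\xi+4)z_k ,\\
\lambda_2&=-(2\xi+4)(z_i+z_j) ,\\
\lambda_3&=(2\xi+12)(z_i+z_j) ,
\end{align*}
so that
$$ W_{\rm cl}=\left[\tfrac{11}{16}(2\xi+4)^2+\tfrac12(2\xi+12)^2\right]
\sum z_i^2 .$$
The least value of the bracket is $352/19$, and hence
\be \min W_{\rm cl}=\frac{704}{19}\sum_{m\ne n}e_{mn}^2 . \fe

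Substituting these results in (\ref{relaxed}), with
$\tr e=\frac12e_{ij}e_{ij}$, gives to first order $\rho=3+3\delta/74$ and
$$ \mu_{\rm L}=\frac12+\left(\frac1{74}+2\right)\delta ,\quad
\mu_{\rm T}=\frac12+\left(\frac1{74}+\frac{11}{19}\right)\delta .$$
The rigidity to density ratios are therefore
\begin{align}
\frac{\mu_{\rm L}}{\rho}&=\frac16+\frac{99}{148}\,\delta+O(\delta^2) ,
\nonumber\\
\frac{\mu_{\rm T}}{\rho}&=\frac16+\frac{549}{2812}\,\delta+O(\delta^2) .
\label{moduli}
\end{align}

\section{Conclusions}

Even junctions are not necessary for a stable cold dark solid. The lattice
constructed here has only generic junctions and vertices, so the splitting of X
junctions does not arise. It is less rigid than an isotropic even lattice, but
it is stable in a stronger sense, having no sliding modes. Formula
(\ref{speed}) applies with $\mu_{\rm L}$ along a cubic axis and with
$\mu_{\rm T}$ along a body diagonal. To leading order it gives
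$$ c_\Vert^2=\frac{99}{37}\,\delta\qquad\hbox{and}\qquad
c_\Vert^2=\frac{549}{703}\,\delta $$
respectively, while the transverse modes have $c_\perp^2=\frac12+O(\delta)$.

The expectation of ref.~\cite{BCCM} is nevertheless correct for the simplest
models. With equal tensions, every Y-type lattice that has vertices is
unstable, with a squared growth rate at least as large as (\ref{GB}). This
extends the finding of ref.~\cite{BCM} for truncated octahedra to all cell
shapes. A strictly stable Y-type lattice with vertices needs at least five
vacua, and tensions unequal enough to violate (\ref{ratio}). Our example uses
thirteen, and the least possible number is left open.

The stability proved here is linear, and is for thin walls of fixed topology.
We have not estimated how large $\delta$ may be, nor given a scalar potential
that produces the tensions (\ref{tensions}). There is also no conflict with the
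evidence that networks formed from random initial conditions do not
freeze~\cite{Avelino}. Our result does show that a general argument against
freezing in three dimensions cannot rest on Y junctions being mechanically
unstable.

\appendix*
\section{Existence of the curved lattice}

We use a Lyapunov--Schmidt reduction about the flat lattice $h^*$. All
displacements are taken to respect the inversions, which excludes translations.
The periodic zero modes (\ref{zero}) then form a five dimensional space
${\cal K}$, on which $W$ is positive definite.

{\it Function spaces.} Let $r$ be the distance to the nearest vertex, and let
$\alpha>0$ be small. Write $f\in C^j_\gamma$ if $|\nabla^if|\leq Cr^{\gamma-i}$
for $i\le j$, and if the $\alpha$-H\"older seminorm of $\nabla^jf$ on the scale
$r$ is at most $Cr^{\gamma-j-\alpha}$. Let ${\cal U}$ consist of the periodic
admissible functions that on each wall are the sum of a $C^2_{1+\alpha}$
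function and a smooth function which is affine near each corner. Let
${\cal F}$ consist of periodic pairs $(f,g)$. Here $f\in C^0_{\alpha-1}$ is a
normal force on the walls, and $g$ is a transverse force on the junctions that
lies in $C^1_\alpha$ up to a constant near each end.

A function $u\in{\cal U}$ fixes the transverse displacement of each junction.
It also fixes the displacement of each vertex, since by (\ref{adm}) the six
values $T_{ab}u_{ab}$ there are the differences of a linear function on the
dual tetrahedron. Interpolate the longitudinal component linearly along each
junction. Extend the tangential components into each wall by a fixed bounded
linear rule that preserves constants. (Near a corner, extend the affine part
affinely and the remainder with an angular cutoff.) This defines a displacement
$Gu$ with normal component $u$. For the modes (\ref{zero}) it supplies the
$Y_\phi$ used above.

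{\it The linear problem.} The linearised force is, up to sign,
$$ Lu=\left(-T\Delta u,\ \sum T\,n\,\partial_\nu u\right) .$$
Its kernel in ${\cal U}$ is ${\cal K}$. We claim that its range consists of
those $(f,g)\in{\cal F}$ that do no work on ${\cal K}$ and that satisfy
\be \sum\tau\times g=0 \label{torque}\fe
at each vertex, where the sum is over the four outgoing junctions.

The first condition is necessary by Green's formula. The second is the
linearisation of an identity obeyed by the forces $\sum T\nu$ in any
configuration, because the two edges of a wall at a corner give opposite values
of $\tau\times\nu$.

For sufficiency we need the behaviour of solutions at junctions and vertices.
Along a junction the problem separates into a Dirichlet problem for $\sum Tu$
and Neumann problems for the two components of $\sum Tnu$, so it is elliptic.
Near a vertex, bisecting the six sectors and rescaling their angles turns it
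into an elliptic system on a single plane sector. We use the standard theorem
for such systems~\cite{Kon}. It states that a finite energy solution, with
$f\in C^0_{\alpha-1}$ and $g\in C^1_\alpha$, is a $C^2_{1+\alpha}$ function
plus a finite sum of homogeneous solutions $r^\sigma F$, possibly with
logarithms, with $0\leq{\rm Re}\,\sigma<1+\alpha$. The hypothesis is that no
exponent has real part $1+\alpha$.

The function $F$ is defined on the six arcs, each shorter than $\pi$, in which
the walls cut a unit sphere about the vertex. It obeys $F''=-\sigma^2F$. At
each of the four nodes $\sum TF=0$, and the three outward derivatives are equal.
This problem is self-adjoint and non-negative, so $\sigma$ is real. A logarithm
can occur only at $\sigma=0$, where finite energy excludes it.

For $\sigma>0$, orient the arc $ab$ along $x\times n_{ab}$ and put $H=F'$. Then
$H$ is continuous at the nodes, and the tension weighted sum of its outward
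derivatives vanishes there. It is thus an eigenfunction, with eigenvalue
$\sigma^2-1$, of the form
$$ J(H)=\sum T\int(H'^2-H^2) $$
on continuous functions. (The same form occurs in the study of Minkowski's
quadratic inequality~\cite{SvH}.)

Since the arcs are shorter than $\pi$, $J$ is positive definite on functions
vanishing at the four nodes. It therefore has at most four non-positive
eigenvalues. The constant function has eigenvalue $-1$, and the three linear
functions of $x$ have eigenvalue $0$ by (\ref{balance}). It follows that there
is no exponent in $(0,1)$, and that $\sigma=1$ has multiplicity at most three.
For small $\alpha$, all the homogeneous solutions in the expansion are
accordingly affine on each wall.

The admissible functions that are linear on each wall at a vertex form an eight
dimensional space. By the multiplicity bound, their forces $g$ span at least
five dimensions, which is the whole of the space allowed by (\ref{torque}).
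Given data satisfying our two conditions, we can therefore subtract the image
under $L$ of radially cut off functions of this kind, so as to make $g$ vanish
at the vertices. The Lax--Milgram lemma then provides a finite energy solution,
and the theorem above places it in ${\cal U}$. This proves the claim.

{\it The nonlinear problem.} Consider the configurations
$$ X={\rm id}+G(\zeta+\psi) .$$
Here $\zeta$ is the mode (\ref{zero}) generated by $\frac12p\cdot e\,p+\phi$,
with $\phi$ periodic, and $\psi$ lies in a complement of ${\cal K}$ in
${\cal U}$. Let $R\in{\cal F}$ be the residual force, consisting of $T$ times
the mean curvature and the part of $\sum T\nu$ transverse to the reference
junction. Since $\sum T\nu$ is orthogonal to the actual junction, $R=0$ is
equivalent to equilibrium.

The map $R$ is smooth in $(\psi,\phi,e,\delta)$, because the functions allowed
for $\nabla X$ form a Banach algebra and the mean curvature is linear in
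$\nabla^2X$. It vanishes for $\psi=0$, $\delta=0$, and its derivative in $\psi$
at the origin is $L$. Choose a finite dimensional complement $Z$ of the range
of $L$. The implicit function theorem gives a smooth $\psi(\phi,e,\delta)$,
vanishing at $\delta=0$, for which $R\in Z$.

Flat lattices are stationary points of $E_0$, so the energy of this
configuration is
$$ {\cal E}=E_0(e)+\delta\,W\!\left(h^*+\tfrac12p\cdot e\,p+\phi\right)
+O(\delta^2) .$$
The function $({\cal E}-E_0)/\delta$ is smooth. For $e=0$ and $\delta=0$ it has
a non-degenerate minimum on ${\cal K}$ at $\phi=0$. It therefore has a smooth
branch of critical points $\phi(e,\delta)$.

On this branch $R$ does no work on the five displacements
$\partial X/\partial\phi$, which are close to $G{\cal K}$. It also obeys the
exact form of (\ref{torque}). These linear conditions on $R$ are a small
perturbation of those defining the range of $L$, and so their only solution in
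$Z$ is $R=0$.

We have obtained an exact equilibrium, whose energy gives (\ref{relaxed}). It
is embedded and has the original topology, since $X$ is $C^1$ close to the
identity on each wall. Setting $e=0$ gives $X_\delta$. By averaging, $G$ and
the two complements may be chosen invariant under the space group, and local
uniqueness then gives $X_\delta$ the full cubic symmetry. Further changes of
the six tensions, small compared with $\delta$, enter this argument simply as
extra parameters.

\begin{thebibliography}{99}

\bibitem{BS98} M. Bucher and D.N. Spergel, Phys. Rev. D {\bf 60}, 043505
(1999); R.A. Battye, M. Bucher and D. Spergel, astro-ph/9908047.

\bibitem{BCCM} R.A. Battye, B. Carter, E. Chachoua and A. Moss, ``Rigidity and
stability of cold dark solid universe model'', hep-th/0501244.

\bibitem{BCM} R.A. Battye, E. Chachoua and A. Moss, ``Elastic properties of
anisotropic domain wall lattices'', hep-th/0512207.

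\bibitem{Carter} B. Carter, ``Stability of winding cosmic wall lattices with X
type junctions'', hep-ph/0605029.

\bibitem{BPM} R.A. Battye, J.A. Pearson and A. Moss, ``X-type and Y-type
junction stability in domain wall networks'', arXiv:1107.1325.

\bibitem{Wang} G. Wang, ``Curvature estimates for stable minimal surfaces with
a common free boundary'', arXiv:2102.09720; ``Generalized Bernstein theorem for
stable minimal Plateau surfaces'', arXiv:2210.11500.

\bibitem{Sch} I.J. Schoenberg, Ann. Math. {\bf 36}, 724 (1935).

\bibitem{GT} G.W. Gibbons and P.K. Townsend, Phys. Rev. Lett. {\bf 83}, 1727
(1999).

\bibitem{HBRK} H. Hallberg, V.V. Bulatov, B.W. Reed and M. Kumar, ``Frustrated
junctions in interfacial networks'', arXiv:2609.29030.

\bibitem{MN} E. Milman and J. Neeman, Ann. Math. {\bf 195}, 89 (2022).

\bibitem{Kus} R. Kusner, Proc. R. Soc. Lond. A {\bf 439}, 683 (1992).

\bibitem{Aur} F. Aurenhammer, Discrete Comput. Geom. {\bf 2}, 49 (1987); SIAM
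J. Comput. {\bf 16}, 78 (1987).

\bibitem{LM} G. Lawlor and F. Morgan, Pacific J. Math. {\bf 166}, 55 (1994).

\bibitem{Noll} N. Noll, M. Mani, I. Heemskerk, S.J. Streichan and B.I.
Shraiman, Nature Phys. {\bf 13}, 1221 (2017); see also N.H. Claussen, F. Brauns
and B.I. Shraiman, arXiv:2601.14467.

\bibitem{Con} R. Connelly, Invent. Math. {\bf 66}, 11 (1982).

\bibitem{Avelino} P.P. Avelino, C.J.A.P. Martins, J. Menezes, R. Menezes and
J.C.R.E. Oliveira, astro-ph/0602540; arXiv:0807.4442.

\bibitem{Kon} V.A. Kondrat'ev, Trans. Moscow Math. Soc. {\bf 16}, 227 (1967);
for H\"older classes, V.G. Maz'ya and B.A. Plamenevskii, Math. Nachr. {\bf 81},
25 (1978).

\bibitem{SvH} Y. Shenfeld and R. van Handel, Duke Math. J. {\bf 171}, 957
(2022).

\end{thebibliography}

\end{document}
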